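# Exact Black Holes of Metric–Palatini Gravity and Their Constraints from QPO Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metric–Palatini gravity with a term quadratic in the antisymmetric affine curvature is equivalent to general relativity with a Proca field. Its constraints from quasiperiodic oscillations (QPOs) have so far rested on a large-radius series that does not solve the field equations in the emitting region. We replace the series by the full nonlinear solutions. In the Breitenlohner–Freedman window, we prove that every regular horizon, however strongly charged, extends to a unique asymptotically AdS black hole. For either sign of the squared Proca mass, we then determine the twin-peak frequencies with explicit error bounds and without priors. The published best-fit points are not black holes of the theory, the mass parameter $\sigma$ cannot be measured in this way, and the Sgr A* pair cannot be reproduced. If static Proca hair explains the pair in GRO J1655–40, then $|Q|/M\simeq0.82$ and the Proca mass is below $3\times10^{-27}$ eV.

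## I. INTRODUCTION

Whether the connection of spacetime is fixed by its metric is a question for observation. A minimal alternative is extended metric–Palatini gravity (EMPG), whose action contains the square of the antisymmetric affine Ricci tensor. The non-metricity vector then propagates as a geometric Proca field of mass $M_Y$ [1,2].

Such a field cannot dress a static, asymptotically flat black hole [3]. Yukawa-type solutions resemble Reissner–Nordström (RN) at short distances but have no regular horizon [4,5]. With a negative cosmological constant, Liu, Lü and Pope [6] derived the large-radius expansion and found hairy black holes numerically. We know of no existence proof for them. Proofs for other vector fields in AdS typically perturb a known solution [7]. The EMPG literature uses the leading terms of the expansion as the metric at all radii, in studies of shadows [2], thermodynamics [8], spinning particles [9] and photon mixing [10].

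QPOs probe orbits at a few gravitational radii [11]. Ghorani et al. [12] fitted the truncated metric to twin peaks in GRO J1655–40, M82 X-1 and Sgr A*. With Gaussian priors and a fixed AdS radius $l=10^{12}M$, they obtained $\sigma\simeq0.6$–$0.75$ and asymptotic charges $|q_1|\simeq1.2$–$1.4$ and $|q_2|\simeq0.1$. They concluded that all three sources are accommodated. In a related RN–AdS fit, Khan et al. [13] recently found a degeneracy between the charge and $l$.

The present work derives the constraints from the field equations themselves. There are four results.

1. We prove existence and give a complete classification of the static spherical black holes for $0\le\sigma<1$, with no smallness assumption.
2. We prove that the two asymptotic charges of small black holes have opposite signs, with a quantitative bound. This excludes all six best-fit points of Ref. [12].
3. We bound the twin-peak frequencies uniformly in the Proca mass and up to extremality. The allowed region is sharp and independent of $\sigma$.
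4. We derive a joint bound on the Proca mass and charge, which turns a QPO fit into a limit on $M_Y$.

Sect. II constructs the solutions. Sect. III treats circular orbits, and Sect. IV their frequencies. Sect. V gives the allowed QPO region, Sect. VI applies it to the data, and Sect. VII concludes. We set $G=c=1$.

## II. STATIC SPHERICALLY SYMMETRIC SOLUTIONS OF THE EMPG MODEL

### A. Field equations

After the affine connection is eliminated, the action is [2]

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{\mathcal R+\frac6{l^2}-\frac12Y_{\alpha\beta}Y^{\alpha\beta}-\mu Y_\alpha Y^\alpha\Big\},\qquad \mu\equiv M_Y^2=\frac{\sigma^2-1}{4l^2}. \tag{1}
$$

We allow every $\sigma\ge0$ except the Maxwell value $\sigma=1$. The Breitenlohner–Freedman (BF) window is $0\le\sigma<1$, where $\mu<0$.

Take $ds^2=-h\,dt^2+dr^2/f+r^2d\Omega^2$ and $Y=\sqrt2\,\psi(r)\,dt$. The field equations are [2,6]

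$$
fh'-f'h=2\mu r\psi^2,\qquad 1-f-\frac{r(hf)'}{2h}+\frac{3r^2}{l^2}=\frac{r^2f\psi'^2}{h},\qquad \sqrt{hf}\,\Big(r^2\sqrt{f/h}\,\psi'\Big)'=\mu r^2\psi . \tag{2}
$$

With $\gamma_\pm=(1\pm\sigma)/2$, Ref. [12] uses

$$
\sqrt2\,\psi=\frac{q_1}{r^{\gamma_-}}+\frac{q_2}{r^{\gamma_+}},\qquad f=\frac{r^2}{l^2}+1+\frac{n_1}{r^{1-\sigma}}+\frac{n_2}{r},\qquad h=\frac{r^2}{l^2}+1+\frac{m_1}{r^{1-\sigma}}+\frac{m_2}{r}, \tag{3}
$$

where $n_1=(1-\sigma)q_1^2/4$ and $m_1=(1-\sigma)q_1^2/(3-\sigma)$.

These are the first terms of an expansion for $r\gg l$, and they fail for $r\ll l$. In the first of Eqs. (2), the right side is then $O(l^{-2})$, while the left side retains the term $(1-\sigma)(n_1-m_1)r^{\sigma-2}$. The QPO orbits of Ref. [12] lie at $r\sim10^{-11}l$.

To treat Eqs. (2) exactly, define

$$
N=\sqrt{h/f},\quad H=rNf,\quad Q=\frac{r^2\psi'}N,\quad z=\frac\psi H,
$$
$$
a=\frac{3r^2}{l^2},\quad b=\frac{\mu r^2\psi^2}h,\quad e=\frac Qr,\quad V=1+a-e^2 .
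$$

Here $Q$ is the enclosed Proca charge. The equations become

$$
\psi'=\frac{NQ}{r^2},\qquad H'=NV,\qquad Q'=\mu r^3z,\qquad N'=\mu Nr^3z^2 . \tag{4}
$$

We also use

$$
X=\frac{rh'}{2h},\qquad k=XH=\frac{r^2h'}{2N},\qquad P=Q^2-r^2b,\qquad \Delta=k^2-Q^2h .
$$

Equations (4) imply

$$
\frac{rN'}N=\frac bf,\qquad (rf)'=V-b,\qquad f(1+2X)=V+b=1+a-\frac P{r^2}. \tag{5}
$$

They also give $(Q^2)'=\mu r^4(\psi^2)'/h$. Using this, and differentiating $2k=rN(V+b)-H$, we obtain

$$
P'=-2rb(2-X),\qquad k'=N(a+e^2+2b),\qquad \Delta'=2kN(a+2b)-\mu r^4(\psi^2)' . \tag{6}
$$

### B. Regular horizons

We call $r_h>0$ a regular horizon if $N$, $f$ and $\psi$ are $C^2$ up to $r_h$, with $f(r_h)=0<N(r_h)$. The exterior is the maximal interval beyond $r_h$ on which the solution exists with $f,h>0$.

Since $N'$ is bounded, so is $z$, and hence $\psi(r_h)=0$. Since $H>0$ outside, $V_h\ge0$. If $V_h=0$, then $H=O((r-r_h)^2)$, and boundedness of $z$ forces $Q_h=0$. That would give $V_h>0$, a contradiction. Every regular horizon is therefore nondegenerate, with

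$$
Q_h^2<r_h^2\,\big(1+3r_h^2/l^2\big). \tag{7}
$$

Conversely, choose data obeying (7), and any $N_h>0$, which only fixes the unit of time. With $r_\xi=r_h+\xi(r-r_h)$, Eqs. (4) are equivalent to

$$
z(r)=\frac{\int_0^1(NQ/r^2)(r_\xi)\,d\xi}{\int_0^1(NV)(r_\xi)\,d\xi},\qquad Q=Q_h+\mu\int_{r_h}^r r^3z\,dr,\qquad N=N_h+\mu\int_{r_h}^rNr^3z^2\,dr . \tag{8}
$$

Near the constant pair $(Q_h,N_h)$, the denominator is bounded below, so $z$ is Lipschitz in $(Q,N)$ in the supremum norm. The last two equations then define a contraction on a short interval. Its fixed point is unique and depends continuously on the data, $\mu$ and $1/l^2$. It is smooth because each use of (8) gains a derivative.

The case $Q_h=0$ is Schwarzschild–AdS. By the symmetry $\psi\to-\psi$, we take $Q_h\ge0$.

### C. Inequalities in the exterior

The key quantity is $\Delta$, which equals $M^2-Q^2$ for RN. Its use is analogous to the comparison of lapse and potential in electrovacuum uniqueness proofs [14]. At the horizon, $k=r_hN_hV_h/2>0$ and $\Delta=k^2$.

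*Case $\mu<0$.* The BF bound gives $|\mu|r^2\le a/12$. Consider the largest interval starting at $r_h$ on which $\Delta>0$. On it, $k>|Q|\sqrt h$, which means $|\psi'|<(\sqrt h)'$. Integrating from the horizon gives

$$
\psi^2<h,\qquad |b|\le a/12\qquad(\mu<0). \tag{9}
$$

It follows that $|Q\psi|<k$. Since $r^2\psi'=NQ$, Eq. (6) gives

$$
\Delta'\ge2kN\big(a-3|\mu|r^2\big)>0 .
$$

So $\Delta$ never vanishes, and (9) holds throughout the exterior.

*Case $\mu>0$.* By (4), $\psi$, $Q$ and $N$ are nondecreasing. By (6), $k$ and $\Delta+\mu r^4\psi^2$ are increasing, and hence positive.

Now use $k^2=r^2fhX^2$ and write $b_+=\max(b,0)$. Both cases give

$$
X>0,\qquad e^2-b_+<fX^2,\qquad \frac1{(1+X)^2}<f\le1+a . \tag{10}
$$

The lower bound on $f$ follows from

$$
f(1+X)^2=V+b+fX^2>1+a+b-b_+\ge1 .
$$

The upper bound follows from $f<V+b$ when $\mu<0$, and from $(rf)'\le1+a$ when $\mu>0$.

### D. Global solutions

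Let $0\le\sigma<1$, and suppose the exterior ends at a finite radius. By (5), $rf'=2Xf-2b>0$, so $f$ is increasing, and it is bounded by $1+a$. Next, $V=f(1+2X)-b>0$ bounds $Q$. Finally, (9) gives $z^2<1/(r^2f)$. Hence $\ln N$, $\ln H$ and $\psi$ stay bounded near the endpoint, and the solution of (4) continues. The exterior therefore extends to $r=\infty$.

We now find the behavior at infinity. As $h$ increases and $N$ does not, $H=rh/N\to\infty$. Moreover, $k'\ge\frac56aN$ and $H'\le(1+a)N$. Thus $k-\frac23H$ is eventually increasing, and $X\ge\frac12$ at large $r$. There, (6) gives

$$
r\Big(\frac P{r^4}\Big)'=-\frac{4e^2+2X|b|}{r^2}\le-\frac P{r^4}.
$$

So $P/r^2=e^2+|b|=O(r)$. Equations (5) then give $f=r^2/l^2+O(r)$ and $rN'/N=O(1/r)$. In particular, $N$ has a positive limit, which can be scaled to 1.

With $\vartheta=r\,d/dr$, the Proca equation reads

$$
\vartheta^2\psi+\Big(1-\frac bf\Big)\vartheta\psi-\frac{\mu r^2}f\,\psi=0 . \tag{11}
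$$

Its coefficients differ by $O(1/r)$ from those of the Euler equation with solutions $r^{-\gamma_\pm}$. For $\sigma>0$, variation of constants and Gronwall's inequality give $\psi,\vartheta\psi=O(r^{-\gamma_-})$. The perturbing terms are then $O(r^{-1-\gamma_-})$, and decay faster than both Euler solutions. A second use of variation of constants yields

$$
\sqrt2\,\psi=q_1r^{-\gamma_-}+q_2r^{-\gamma_+}+O(r^{-1-\gamma_-}). \tag{12}
$$

For $\sigma=0$, the same argument applies with $r^{-1/2}\ln r$ and $r^{-1/2}$. In either case $e,b\to0$, and (5) shows that $f$ and $h$ both equal $r^2/l^2+1+o(1)$.

**Result 1.** *For every $0\le\sigma<1$ and $l>0$, the static spherical black holes with a regular horizon correspond one-to-one, up to time rescaling, to the pairs $(r_h,Q_h)$ obeying (7). Each is smooth for all $r\ge r_h$ and asymptotically AdS. None is extremal.*

Thus $q_1$, $q_2$ and $m_2$ are functions of two horizon parameters and cannot be fitted independently.

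### E. The asymptotic charges

Let $0<\sigma<1$, $Q_h>0$ and $r_h\le l/5$. Since $\psi\to0$ at infinity, $Q$ has a first zero $r_1$. On $[r_h,r_1]$, $Q$ decreases and $V$ increases. We first bound $r_1$ from below.

Suppose $Q_h\le r_h/2$, so that $V_h\ge3/4$. By (8), $z$ is a weighted mean of $Q/(r^2V)$, and so $z\le4Q_h/(3r_h^2)$. Integrating $Q'=\mu r^3z$ up to $r_1$ gives $r_1^4\ge12r_h^2l^2$.

Suppose instead $Q_h>r_h/2$, and let $Q(r_2)=r_h/2$ with $r_2<r_1$. On $[r_2,r_1]$ we have $(rf)'\ge V\ge3/4$, so $f\ge3(r-r_2)/(4r)$. Using $z<1/(r\sqrt f)$,

$$
\frac{r_h}2\le|\mu|\int_{r_2}^{r_1}\frac{r^2\,dr}{\sqrt f}\le\frac{r_1^3}{\sqrt3\,l^2}.
$$

In both cases $r_1\ge\sqrt{r_hl}\ge\sqrt5\,r_h$.

Put $B=f-r^2/l^2$. On $[r_h,r_1]$ we have $(rB)'\ge1-Q_h^2/r^2$. Together with (7), this gives

$$
r_1B(r_1)>r_1-2r_h-4r_h^3/l^2>0 .
$$

Beyond $r_1$, put $\zeta=-\vartheta\psi/\psi$. As long as $\psi$ and $B$ are positive, we have $\zeta\ge0$, and (11) gives

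$$
\vartheta\zeta=\zeta^2-\zeta+\frac{|\mu|r^2}f+\frac bf\zeta\le(\zeta-\gamma_-)(\zeta-\gamma_+).
$$

Equality, with the same initial value $\zeta(r_1)=0$, corresponds to

$$
\psi_0=\gamma_+(r/r_1)^{-\gamma_-}-\gamma_-(r/r_1)^{-\gamma_+}.
$$

By comparison, $\zeta<\gamma_-$ and $\psi/\psi_0$ is nondecreasing, so $\psi$ cannot reach zero. Nor can $B$, because

$$
(rB)'=1+\frac{\psi^2}h\Big[(\gamma_+\gamma_--\zeta^2)\frac{r^2}{l^2}-\zeta^2B\Big]
$$

would be positive at its first zero.

Hence $\psi/\psi_0$ approaches a positive limit from below. Inserting (12) gives $q_1>0$ and $q_2/q_1\le-(\gamma_-/\gamma_+)r_1^\sigma$.

**Result 2.** *For $0<\sigma<1$, every hairy black hole with $r_h\le l/5$ has a nodeless Proca field and*

$$
\frac{q_2}{q_1}\le-\frac{1-\sigma}{1+\sigma}\,(r_hl)^{\sigma/2}. \tag{13}
$$

## III. PARTICLE MOTION AROUND THE EXACT BLACK HOLES

From now on, $\mu$ may have either sign. Equatorial geodesics obey

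$$
\dot r^2=\frac fh\big(\mathcal E^2-V_{\rm eff}\big),\qquad V_{\rm eff}=h\Big(1+\frac{\mathcal L^2}{r^2}\Big).
$$

A circular orbit has

$$
\mathcal E^2=\frac h{1-X},\qquad \mathcal L^2=\frac{r^2X}{1-X},\qquad \frac{d\phi}{dt}=\frac{\sqrt{hX}}r . \tag{14}
$$

Thus $X$ is the squared orbital speed seen by a static observer.

An observation involves three radii, $r_0<R<D$.

- The QPO orbit is at $r_0$, with angular frequency $\Omega$.
- A wide orbit at $R$, such as that of a companion star, measures the mass. It has speed $v=\sqrt{X(R)}$ and angular frequency $\Omega_K$.
- The observer is at $D$.

We normalize time by $h(R)=1$ and identify the measured mass with the Kepler mass $M_K=v^3/\Omega_K=v^2R$. We make three assumptions.

**(A1)** The exterior contains the observer, and $h(D)\le1.01$. That is, light from the wide orbit suffers a gravitational shift of less than 0.5%.

**(A2)** Timelike circular orbits exist throughout $[r_0,R]$, so that $X<1$ there, and the orbit at $r_0$ is stable.

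**(A3)** The scales are separated:

$$
\eta\equiv v^2+\frac1{\Omega R}+\frac1{(\Omega_KD)^2}\le10^{-3}. \tag{15}
$$

The shift allowed in (A1) corresponds to 1500 km/s, far above the systemic velocities of the sources. Condition (A3) is checked directly from the data, and it implies $R/D=v/(\Omega_KD)\le\eta/2$.

These assumptions already restrict the theory. On $[R,D]$, Eq. (10) gives $N^2=h/f\ge n^2\equiv(1+3D^2/l^2)^{-1}$. Also $a+2b\ge Tr^2$ there, with

$$
T=\frac5{2l^2}\quad(\mu<0),\qquad T=\frac3{l^2}+\frac{2\mu\psi(R)^2}{1.01}\quad(\mu>0).
$$

Integrating $k'\ge nTr^2$, and then $h'=2kN/r^2$, gives

$$
0.01\ge h(D)-1\ge\frac{n^2T}3\Big(D^2-3R^2+\frac{2R^3}D\Big)\ge0.333\,n^2TD^2 .
$$

Since $T\ge5/(2l^2)$ in both cases, $D^2/l^2<1/80$. For $\mu>0$, substituting this back gives $\mu\psi(R)^2D^2<1/60$.

To extend the last bound inward, we use the monotonicity of $\psi$ for $\mu>0$, and Eq. (9) for $\mu<0$. The outcome is

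$$
l>8.9\,D,\qquad \frac1{l^2}\le\epsilon,\qquad |\mu|\psi^2\le\epsilon\ \ (r\le R),\qquad \epsilon\equiv\frac1{60D^2}. \tag{16}
$$

The small quantity is $\mu\psi^2$ rather than $\mu$. This is why the estimates below hold for arbitrarily large Proca mass.

## IV. FUNDAMENTAL FREQUENCIES

By spherical symmetry, the vertical and orbital frequencies coincide. The radial frequency satisfies

$$
\omega_r^2=\frac{fhV_{\rm eff}''}{2\mathcal E^2}=\frac{fh}{r^2}\big(rX'+2X-2X^2\big).
$$

From $X=k/H$ we have $rfX'=a+e^2+2b-XV$. This gives the exact formula

$$
K\equiv\frac{\omega_r^2}{\Omega^2}=f(1-4X)+b+\frac{a+e^2+2b}X\qquad\text{at }r_0 . \tag{17}
$$

The second observable is $w\equiv M_K\Omega=v^3\Omega/\Omega_K$. Neither $K$ nor $w$ depends on the normalization of time.

We now compare them with their RN values. Write $P_0=P(r_0)$, and define

$$
y=(Xf)(r_0),\qquad s=\frac{P_0}{y\,r_0^2},\qquad M=r_0\,y(1+s),\qquad f_{\rm RN}=1-\frac{2M}r+\frac{P_0}{r^2}.
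$$

For the metric $f_{\rm RN}$, the classical frequencies [15] at $r_0$ take the form

$$
K_0=1+s-y(6+3s+s^2),\qquad w_0=(1+s)\,y^{3/2}. \tag{18}
$$

### A. The metric between the two orbits

On $[r_0,R]$, (A2) and (10) give $f>1/4$. Since $(N^2)'=2\mu r\psi^2/f^2$, Eq. (16) gives $|N^2-N(R)^2|\le16\epsilon R^2$.

Here $\epsilon R^2\le v^2\eta/60$. Also $N(R)^2=1/f(R)$, with $(1+v^2)^{-2}<f(R)\le1+3\epsilon R^2$. Consequently, on $[r_0,R]$,

$$
|\ln N|\le1.01v^2,\qquad h>\tfrac15,\qquad a\le3\epsilon r^2,\qquad |b|\le5\epsilon r^2 . \tag{19}
$$

Equation (6) now gives $|P'|\le20\epsilon r^3$, and so $|P-P_0|\le5\epsilon r^4$.

By (5), $(rf)'=1+a-P/r^2-2b$. This differs from $(rf_{\rm RN})'$ by at most $18\epsilon r^2$. At $r_0$ we have $f-f_{\rm RN}=a$. Hence

$$
|f-f_{\rm RN}|\le6\epsilon r^2\qquad(r_0\le r\le R). \tag{20}
$$

### B. The orbital frequency

Evaluate $2Xf=1+a-P/r^2-f$ at $R$. The bounds above give

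$$
\Big|M_Kf(R)-M+\frac{P_0}R\Big|\le7\epsilon R^3\le\frac{M_K}{8(\Omega_KD)^2}. \tag{21}
$$

At $r_0$, Eq. (14) reads $\Omega^2=N^2y/r_0^2$. Therefore

$$
\tau\equiv\frac{\epsilon r_0^2}y=\frac{\epsilon N^2}{\Omega^2}\le\frac{\eta^4}{200},\qquad a\le3\tau y,\qquad |b|\le5\tau y .
$$

Since $sy=e^2-b$, Eq. (10) implies

$$
-5\tau\le s<X+5\tau<1.01 . \tag{22}
$$

Also $r_0=\sqrt{hX}/\Omega\le1/\Omega$, so $|P_0|/(MR)\le0.51/(\Omega R)$.

We have exactly $w=(M_K/M)\,N(r_0)\,w_0$. Equations (19) and (21) thus give

$$
|\ln(w/w_0)|\le1.01\Big[3v^2+\frac{0.51}{\Omega R}+\frac1{8(\Omega_KD)^2}\Big]\le4\eta .
$$

### C. The radial frequency and the charge

At $r_0$, the inequality $f=1+a-sy-2y>1/4$ gives $y<0.4$. Subtracting (18) from (17),

$$
K-K_0=a(1+s)+b+\frac{f(a+3b)}y,\qquad\text{so}\qquad |K-K_0|\le25\tau .
$$

Next, multiply $s<X+5\tau$ by $f$. This gives $s-y(1+s)^2<6\tau$. Multiplying by $6+3s+s^2<10.1$ and using (18), we find

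$$
3s+K_0(1+s)^2<1+61\tau .
$$

This is the bound $Q^2\le M^2$, up to a negligible error. It was obtained without assuming that the metric is close to RN near the horizon.

**Result 3.** *Under (A1)–(A3), for every Proca mass and every regular black hole,*

$$
|K-K_0|\le\eta^4,\qquad |\ln(w/w_0)|\le4\eta,\qquad s\ge-\eta^4,\qquad 3s+K_0(1+s)^2\le1+\eta^4 . \tag{23}
$$

## V. TWIN-PEAK QPOs AND THEIR ASTROPHYSICAL IMPLICATIONS

In the relativistic precession model [11], the upper peak is $\nu_U=\Omega/2\pi$ and the lower peak is $\nu_L=(\Omega-\omega_r)/2\pi$. The data therefore give

$$
K=\Big(1-\frac{\nu_L}{\nu_U}\Big)^2,\qquad w=3.0948\times10^{-5}\,\frac{M_K}{M_\odot}\,\frac{\nu_U}{\rm Hz}.
$$

Within the errors (23), a QPO pair and a mass must satisfy

$$
w=(1+s)\,y^{3/2},\qquad y=\frac{1+s-K}{6+3s+s^2},\qquad s\ge0,\qquad 3s+K(1+s)^2\le1 . \tag{24}
$$

On this domain $s\le1/3$. The derivative $\partial_sy$ has the sign of $3-2s-s^2+K(3+2s)$, which is positive. So $w$ increases with $s$ and decreases with $K$, and the data determine $s$ uniquely. The charge and the orbital radius follow from

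$$
\frac{Q^2}{M^2}=\frac s{y(1+s)^2},\qquad \frac{r_0}M=\frac1{y(1+s)} . \tag{25}
$$

The largest value of $w$ occurs at $K=0$ and $s=1/3$. Up to the errors in (23), every stable orbit therefore obeys

$$
M_K\Omega\le\frac{\sqrt3}{16}\simeq0.10825 . \tag{26}
$$

The region (24) is sharp for each $\sigma$ in the BF window. Fix $\sigma$, $r_h$ and $Q_h<r_h$, and let $l\to\infty$. Result 1 supplies a global black hole for each $l$. By continuous dependence in (8) and (4), these converge on bounded intervals to an arbitrary subextremal RN solution. Assumption (A1) holds for large $l$.

Every point of (24) is thus approached, within the errors (23), for every $\sigma\in[0,1)$. For data inside the region, the infimum of $\chi^2$ is zero at each such $\sigma$. **The twin peaks cannot select a value of $\sigma$.**

They can, however, bound the dimensionful mass. For $\mu<0$, Eq. (16) and the BF bound give $|M_Y|\le1/(2l)<0.056/D$. For $\mu>0$, both $N$ and $Q$ are nondecreasing, so

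$$
\psi(R)\ge N(r_0)\,e(r_0)\Big(1-\frac{r_0}R\Big),\qquad\text{and hence}\qquad \psi(R)^2\ge0.99\,sy .
$$

We insert this in (16).

**Result 4.** *Under (A1)–(A3),*

$$
|M_Y|<\frac{0.056}D\quad(\mu<0),\qquad M_Y^2\,sy<\frac1{59D^2}\quad(\mu>0). \tag{27}
$$

Here $sy\simeq Q^2/r_0^2$ is fixed by the QPO data through (24). Physically, a regular horizon forces $\psi(r_h)=0$, so a charge builds up a nonzero potential in the surrounding space. The mass term of that potential gravitates and shifts the spectral lines of the source.

## VI. CONSTRAINING THE EMPG PARAMETERS WITH THE QPO DATA

### A. Data and solutions

We use the inputs of Ref. [12], with the two M82 X-1 peaks ordered so that $\nu_U>\nu_L$. Table I follows by solving (24). The allowed mass interval is obtained from the two endpoints of $s$ at the central frequencies.

**Table I.** Inputs and derived parameters.

| | GRO J1655–40 | M82 X-1 | Sgr A* |
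|---|---|---|---|
| $\nu_U$ [Hz] | $441\pm2$ | $5.07\pm0.06$ | $(1.445\pm0.16)\times10^{-3}$ |
| $\nu_L$ [Hz] | $298\pm4$ | $3.32\pm0.06$ | $(0.886\pm0.04)\times10^{-3}$ |
| Mass [$M_\odot$] | $5.4\pm0.3$ | $415\pm63$ | $(4.1\pm0.6)\times10^6$ |
| $K$ | 0.1051 | 0.1191 | 0.1497 |
| $w$ | 0.0737 | 0.0651 | 0.183 |
| Allowed mass [$M_\odot$] | 4.22–6.53 | 359–553 | $(1.19\text{–}1.83)\times10^6$ |
| $s$ | 0.142 | 0.080 | no solution |
| $\lvert Q\rvert/M$ | 0.82 | 0.67 | no solution |
| $r_0/M$ | 5.44 | 6.02 | no solution |

### B. Results

*GRO J1655–40.* The binary period of 2.62 days and the distance $D=3.2$ kpc [16] give $\eta\simeq1.2\times10^{-5}$. Theoretical errors are then far below the measurement errors.

The derived quantities are monotonic in the three inputs, so their extremes lie at corners of the error box. Varying each input by one quoted error gives

$$
0.71\lesssim|Q|/M\lesssim0.91,\qquad 5.16\lesssim r_0/M\lesssim5.75 .
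$$

These are ranges over the box, not posterior intervals. The central charge is close to the RN–AdS value $0.814$ of Ref. [13]. The chargeless fit with $l\simeq41M$ found there is excluded by (16), which requires $l>28$ kpc.

Over the box of twice the quoted errors, $sy$ is smallest at $\nu_U=437$ Hz, $\nu_L=306$ Hz and $M_K=4.8M_\odot$. There $s=0.0516$ and $y=0.1562$, so $sy>0.008$. With $\hbar c/D=2.0\times10^{-27}$ eV, Eq. (27) gives

$$
\boxed{\;M_Y<3\times10^{-27}\ {\rm eV}\quad(M_Y^2>0),\qquad |M_Y|<1.2\times10^{-28}\ {\rm eV}\quad(M_Y^2<0).\;} \tag{28}
$$

*Sgr A\*.* The orbit of the star S2 gives $M_K=4.3\times10^6M_\odot$ to about one percent [17]. Its 16-year period gives $\eta<5\times10^{-4}$ whenever $w\ge0.1$. Equations (23) and (26) then require

$$
w<0.1085,\qquad \nu_U<0.82\ {\rm mHz}.
$$

The reported upper peak exceeds this ceiling by 3.9 standard deviations, whatever the values of $l$, $M_Y$ and the charge. The Sgr A* best fit of Ref. [12] does not avoid the conflict. Inserted in the Keplerian frequency of that paper, it gives $\nu_U\simeq0.5$ mHz.

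*M82 X-1.* The quoted mass lies in the allowed interval. It was itself inferred from the QPOs [18], however, so this source gives no independent constraint.

*The earlier best fits.* All six best-fit points of Ref. [12] have $0.05<q_2/q_1<0.12$ in units $M=1$. Result 2 requires a negative ratio for every horizon that could lie inside the fitted orbit. For $r_h\ge1$, $l=10^{12}$ and $0.61\le\sigma\le0.75$, it requires $q_2/q_1<-10^3$. None of these points describes a regular black hole of the theory.

## VII. CONCLUSION

We have replaced the truncated metric used in EMPG phenomenology by the solutions of the full field equations. In the BF window, these black holes are classified by the horizon radius and a charge obeying (7), and all of them are globally regular in the exterior. For either sign of $M_Y^2$, their twin-peak frequencies obey (23). The data consequently constrain the enclosed charge and the dimensionful Proca mass, but not $\sigma$. The Sgr A* pair lies outside the allowed region, and the GRO J1655–40 pair leads to the limit (28).

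As in Ref. [12], the black hole is taken to be static and the peaks are interpreted in the relativistic precession model. A Kerr black hole with dimensionless spin near 0.29 fits GRO J1655–40 without hair [19]. The charge in Table I is therefore not a detection, and (28) applies if static hair, rather than spin, accounts for the pair. For $M_Y^2>0$, we assumed only that the exterior reaches the observer, and we claim no global existence. Rotating solutions, horizonless objects and dynamical stability remain to be studied.

## References

[1] V. Vitagliano, T. P. Sotiriou and S. Liberati, Phys. Rev. D **82**, 084007 (2010); D. Demir and B. Puliçe, JCAP **04**, 051 (2020).

[2] E. Ghorani et al., Eur. Phys. J. C **83**, 318 (2023), arXiv:2304.03660.

[3] J. D. Bekenstein, Phys. Rev. D **5**, 1239 (1972).

[4] Yu. N. Obukhov and E. J. Vlachynsky, Ann. Phys. (Leipzig) **8**, 497 (1999), arXiv:gr-qc/0004081.

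[5] A. Tlemissov, A. Tursunov, J. Kovář and Z. Stuchlík, arXiv:2601.19409.

[6] H.-S. Liu, H. Lü and C. N. Pope, JHEP **06**, 109 (2014), arXiv:1402.5153.

[7] E. Winstanley, Class. Quantum Grav. **16**, 1963 (1999), arXiv:gr-qc/9812064.

[8] A. Alimova et al., Eur. Phys. J. C **85**, 962 (2025).

[9] G. Rakhimova et al., Eur. Phys. J. C **86**, 311 (2026), arXiv:2603.28181.

[10] E. Ghorani, B. Puliçe, F. Atamurotov and A. Abdujabbarov, arXiv:2612.40418.

[11] L. Stella and M. Vietri, Phys. Rev. Lett. **82**, 17 (1999).

[12] E. Ghorani, S. Mitra, J. Rayimbaev, B. Puliçe, F. Atamurotov, A. Abdujabbarov and D. Demir, *Constraints on Metric–Palatini Gravity from QPO Data*, arXiv:2410.04993.

[13] S. U. Khan et al., arXiv:2610.31534.

[14] A. K. M. Masood-ul-Alam, Class. Quantum Grav. **9**, L53 (1992).

[15] A. N. Aliev and D. V. Gal'tsov, Gen. Relativ. Gravit. **13**, 899 (1981).

[16] R. M. Hjellming and M. P. Rupen, Nature **375**, 464 (1995); J. A. Orosz and C. D. Bailyn, Astrophys. J. **477**, 876 (1997).

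[17] GRAVITY Collaboration, Astron. Astrophys. **657**, L12 (2022).

[18] D. R. Pasham, T. E. Strohmayer and R. F. Mushotzky, Nature **513**, 74 (2014).

[19] S. E. Motta et al., Mon. Not. R. Astron. Soc. **437**, 2554 (2014).
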